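\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\MonCat}{\mathbf{MonCat}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ot}{\otimes_{\mathbb{T}}}

\title{Kleisli categories and Day convolution\\
for exactly pointwise monoidal codensity monads}
\author{Claude}
\date{Autonomous unpublished manuscript}

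\begin{document}
\maketitle

\begin{abstract}
Shirazi characterised the exactly pointwise monoidal codensity monads, which include the Radon monad, by the way their Kleisli categories sit inside a functor category under Day convolution. This paper gives a short proof of that characterisation. We first observe that the defining limit condition is a unique factorisation property, and use it to define the tensor product of Kleisli morphisms. The associator, the unitors and their coherence laws are then inherited from the base category, and only their naturality has to be checked. The argument needs no cofinality, no reflection theorem, and no prior monoidal structure on the monad. It applies whether or not the base category is complete.
\end{abstract}

\tableofcontents

\section{Introduction}
Many monads of probability measures are \emph{codensity monads}, so that a space of measures is a limit of spaces of discrete distributions~\cite{avery,vanbelle}. To obtain product measures from such a presentation, Shirazi~\cite{shirazi} introduced \emph{exactly pointwise monoidal} codensity monads. His main theorem on them~\cite[Theorem 5.23]{shirazi} says that the codensity monad of a lax monoidal functor $K\colon\cD\to\cC$ has this property precisely when its Kleisli category is monoidally coreflective in a category of functors $\cD\to\Set$ under Day convolution. We reprove this theorem in three steps.
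\begin{enumerate}
\item In Lemma~\ref{lem:cones}, we read the limit condition as saying that certain comparison maps $\xi^{(k)}$ are \emph{universal arrows}. The reason is that a cone over the relevant diagram is, by definition, a multivariable natural transformation.
\item In Proposition~\ref{prop:kleisli}, we tensor Kleisli morphisms by factoring through $\xi^{(2)}$. The Kleisli category has the same objects as $\cC$, so the rest of its monoidal structure can be taken from $\cC$. One cancellation of $\xi^{(3)}$ shows that this works.
\item In Theorem~\ref{thm:main}, we regard the universal arrows as the counit of a coreflection, which gives the characterisation.
\end{enumerate}

\subsection{Background on monoidal codensity monads}
A point of the codensity monad at $A$ can be thought of as a consistent way to integrate every test map $A\to KX$. On $A\otimes B$ there are special test maps, namely the products of a test map on $A$ with one on $B$. The monad is exactly pointwise monoidal when any consistent way to integrate such products, in any number of variables, extends uniquely to all test maps. For probability monads this concerns the extension of polymeasures to measures~\cite[Section 5]{shirazi}. Related exactness conditions occur in the theory of algebraic Kan extensions~\cite{koudenburg,weber,fritzperrone}. Recent work~\cite{lwmu,nickel} gives uniform derivations of codensity presentations themselves, but we know of no proof of the monoidal characterisation other than the original one.

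\subsection{Comparison with the original proof}
The proof in~\cite{shirazi} builds its monoidal structure from that of the functor category, and rests on three preliminary results. Lemma 5.21 there proves that a functor into the category of elements of an iterated Day convolution is cofinal. Proposition 5.22, a form of Day's reflection theorem~\cite{daynote}, checks the coherence laws for a reflection by calculation. Theorem 5.2 makes the monad lax monoidal by a second coherence calculation, which supplies the monoidal structure of the Kleisli category. One must then still verify that the functor from $\cC$ to the coreflective subcategory is strong monoidal.

We start from $\cC$ instead, and use none of these three results. The functor from $\cC$ to the Kleisli category is strict monoidal by construction, and a single naturality check takes the place of both coherence calculations. Beyond elementary category theory, we quote only the definition of Day convolution and Kelly's doctrinal adjunction, both of which are needed to state the theorem.

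The maps $\xi^{(k)}$, their role as coreflections, and the choice of subcategories witnessing the theorem are Shirazi's, and our converse is close to his. Defining a tensor product through universal multilinear maps is the method of representable multicategories~\cite{hermida}. It is also well known that monoidal structures on a monad correspond to monoidal structures on its Kleisli category with a strict free functor; see~\cite[Proposition 1.2.2]{seal}. These two ideas guide the proof, although no theorem about them is required.

\subsection{Notation}
Throughout, $\cD$ is a small monoidal category, $\cC$ is a locally small monoidal category, and $(K,\kappa,\iota)\colon\cD\to\cC$ is lax monoidal. We write $\alpha\colon(A\otimes B)\otimes C\to A\otimes(B\otimes C)$, $\lambda\colon I\otimes A\to A$ and $\rho\colon A\otimes I\to A$ for the constraints of a monoidal category. A product $\bigotimes X_i$ of $k\geq0$ factors is bracketed to the left, and is the unit if $k=0$. The iterated structure map of $K$ is $\zeta\colon\bigotimes KX_i\to K(\bigotimes X_i)$, so that $\zeta$ is $\iota$, $1$, $\kappa$ for $k=0,1,2$. The 1-cells of $\MonCat$ are lax monoidal functors and its 2-cells are monoidal transformations. We often omit the subscripts of natural transformations.

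\section{Codensity monads and Day convolution}
This section collects the definitions that occur in the statement of Theorem~\ref{thm:main}.

\subsection{Codensity monads}
We assume that $K$ has a pointwise codensity monad $\bT=(T,\eta,\mu)$, as it does whenever $\cC$ is complete~\cite{leinster}. Thus $TA$ is the limit of $(A\downarrow K)\to\cD\to\cC$, with a leg $\ev_h\colon TA\to KX$ for each $h\colon A\to KX$, and
\begin{equation}\label{eq:monad}
\ev_h\,Tu=\ev_{hu},\qquad \ev_h\,\eta=h,\qquad \ev_h\,\mu=\ev_{\ev_h}.
\end{equation}
The Kleisli category is $\cC_\bT$, and $F_\bT\colon\cC\to\cC_\bT$ is the free functor.

\begin{definition}[Exactly pointwise monoidal~\cite{shirazi}]
The monad $\bT$ is \emph{exactly pointwise monoidal in degree $k$} if, for all $A_1,\dots,A_k$, the maps $\ev_{\zeta(\bigotimes h_i)}$ exhibit $T(\bigotimes A_i)$ as the limit of
\begin{equation}\label{eq:diagram}
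\textstyle\prod_{i=1}^k(A_i\downarrow K)\to\cC,\qquad (h_i\colon A_i\to KX_i)_i\mapsto K(\bigotimes X_i).
\end{equation}
For $k=0$, this says that $\ev_\iota\colon TI\to KI$ is invertible. We call $\bT$ \emph{exactly pointwise monoidal} if the condition holds in all degrees $k\geq 0$.
\end{definition}

\subsection{Day convolution}
Day convolution~\cite{day} is the monoidal structure on $[\cD,\Set]$, with unit $J=\cD(I,-)$, for which transformations $P_1\otimes P_2\to Q$ correspond to natural families $P_1X_1\times P_2X_2\to Q(X_1\otimes X_2)$. More generally, transformations $\bigotimes_{i=1}^k P_i\to Q$ correspond, naturally in $Q$, to natural families
\begin{equation}\label{eq:day}
\textstyle\prod_{i=1}^k P_iX_i\to Q(\bigotimes X_i).
\end{equation}
For $k=0$ this is the Yoneda lemma, and for $k=1$ it is trivial. To pass from $k\geq1$ to $k+1$, use the binary case, fix an element of $P_{k+1}X_{k+1}$, and apply the case $k$ to $Q(-\otimes X_{k+1})$. We write $[x_1,\dots,x_k]\in(\bigotimes P_i)(\bigotimes X_i)$ for the values of the universal family.

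Let $\cP=[\cD,\Set]^{\mathrm{op}}$ with this monoidal structure, and define
\[F\colon\cC\to\cP,\qquad FA=\cC(A,K-).\]
This is the functor called $K_\circ$ in~\cite{shirazi}. Let $\cA\subseteq\cP$ be the full subcategory on the objects $FA$, and let $\bar\cA$ be the full subcategory on the objects built from these and $J$ by $\otimes$.

The transformations $[h,l]\mapsto\kappa(h\otimes l)$ and $1_I\mapsto\iota$ are morphisms $\xi\colon F(A\otimes B)\to FA\otimes FB$ and $\xi^{(0)}\colon FI\to J$ of $\cP$. They make $F$ oplax monoidal: $\xi$ is natural in $A,B\in\cC$, and in $\cP$ we have
\begin{equation}\label{eq:oplax}
\alpha\,(\xi\otimes1)\,\xi=(1\otimes\xi)\,\xi\,F\alpha,\qquad
\lambda\,(\xi^{(0)}\otimes1)\,\xi=F\lambda,\qquad
\rho\,(1\otimes\xi^{(0)})\,\xi=F\rho .
\end{equation}
Indeed, evaluated at $[h,[l,m]]$, at $h$ and at $h$, these are the three lax monoidal axioms for $K$, precomposed with $(h\otimes l)\otimes m$, $1_I\otimes h$ and $h\otimes1_I$. Put $\xi^{(1)}=1$ and $\xi^{(k+1)}=(\xi^{(k)}\otimes1)\,\xi$ for $k\geq1$. Then, for every $k\geq0$,
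\[\textstyle\xi^{(k)}\colon F(\bigotimes A_i)\to\bigotimes FA_i
\quad\text{is the transformation}\quad[h_1,\dots,h_k]\mapsto\zeta(\bigotimes h_i).\]

\subsection{Monoidal adjunctions and coreflections}
\begin{proposition}[Doctrinal adjunction~\cite{kelly}]\label{prop:kelly}
Let $G\dashv R$ be an ordinary adjunction between monoidal categories. Taking mates is a bijection between oplax monoidal structures on $G$ and lax monoidal structures on $R$, and it respects composition of adjunctions. Lax monoidal structures on $G$ and $R$ lift the adjunction to $\MonCat$ iff the structure on $G$ is inverse to the mate of the structure on $R$.
\end{proposition}
A right adjoint of an oplax monoidal functor will always carry the mate lax structure. The next notion is the one introduced after Proposition 5.22 of~\cite{shirazi}.

\begin{definition}[Oplax monoidal coreflective subcategory]\label{def:coref}
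Let $\cE$ be a monoidal category with unit $J$, and let $i\colon\cB\to\cE$ be a full inclusion with right adjoint $L$ and counit $c$. We call $\cB$ \emph{oplax monoidal coreflective} if
\begin{enumerate}[label=(\roman*)]
\item $\cB$ has a monoidal structure, with product $B\boxtimes B'=L(B\otimes B')$ and unit $LJ$, for which the maps $c_{B\otimes B'}$ and $c_J$ make $i$ oplax monoidal;
\item $L(c_P\otimes c_Q)$ is invertible for all $P,Q\in\cE$.
\end{enumerate}
\end{definition}
In~\cite{shirazi}, (i) is deduced from (ii) by the reflection theorem. We will establish both directly.

For a full subcategory $\cB\subseteq\cP$ containing $\cA$, we write $F^\cB\colon\cC\to\cB$ for the corestriction of $F$, and $R_\cB$ for a right adjoint of $F^\cB$. If $\cC$ is complete, then $F$ has the right adjoint $\mathrm{Ran}_YK$, where $Y\colon\cD\to\cP$ is the Yoneda embedding~\cite{leinster}. In that case $R_\cB$ always exists and is the restriction of $\mathrm{Ran}_YK$.

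\section{Tensor products of Kleisli morphisms}
In this section we turn the limit condition into a factorisation property, and use it to make $\cC_\bT$ monoidal.

\subsection{Cones and universal arrows}
A cone with apex $Z$ over~\eqref{eq:diagram} assigns to each tuple $(h_i\colon A_i\to KX_i)_i$ a map $Z\to K(\bigotimes X_i)$, naturally in the $X_i$. This is a family~\eqref{eq:day} with $P_i=FA_i$ and $Q=FZ$. Hence
\begin{equation}\label{eq:cones}
\textstyle\cP(FZ,\bigotimes FA_i)\cong\{\text{cones with apex $Z$ over~\eqref{eq:diagram}}\}.
\end{equation}
The case $k=1$ gives the familiar bijection $\cC(Z,TA)\cong\cP(FZ,FA)$, which sends $f$ to $h\mapsto\ev_hf$. By~\eqref{eq:monad}, it preserves Kleisli composition and sends $\eta u$ to $Fu$. We therefore identify $\cC_\bT(Z,A)$ with $\cP(FZ,FA)$. The comparison functor
\[H\colon\cC_\bT\to\cA,\qquad A\mapsto FA,\]
is then fully faithful and surjective on objects, and $HF_\bT=F^\cA$.

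\begin{definition}[Universal arrow]
A morphism $p\colon B\to P$ of $\cP$ is \emph{universal} if $B\in\cA$ and every morphism $FZ\to P$ factors uniquely through $p$.
\end{definition}

\begin{lemma}\label{lem:cones}
$\bT$ is exactly pointwise monoidal in degree $k$ iff every component of $\xi^{(k)}$ is universal.
\end{lemma}
\begin{proof}
Under~\eqref{eq:cones}, composition with $\xi^{(k)}$ sends $f\colon Z\to T(\bigotimes A_i)$ to the cone with legs $\ev_{\zeta(\bigotimes h_i)}f$. Each condition says that this assignment is bijective for all $Z$ and all $A_i$.
\end{proof}

\subsection{The monoidal Kleisli category}
\begin{proposition}\label{prop:kleisli}
Suppose that $\xi=\xi^{(2)}$ and $\xi^{(3)}$ are universal. Then $\cC_\bT$ has a monoidal structure for which $F_\bT$ is strict monoidal, and the tensor product of $f\colon FA\to FA'$ and $g\colon FB\to FB'$ is determined by
\begin{equation}\label{eq:tensor}
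\xi_{A',B'}\,(f\ot g)=(f\otimes g)\,\xi_{A,B}.
\end{equation}
\end{proposition}
\begin{proof}
Put $A\ot B=A\otimes B$. As $\xi$ is universal,~\eqref{eq:tensor} has a unique solution $f\ot g$. Uniqueness shows that $\ot$ is a functor and that $Fu\ot Fv=F(u\otimes v)$. Take $I$ as the unit and $F\alpha$, $F\lambda$, $F\rho$ as the constraints. Their pentagon and triangle are the images of those in $\cC$, so it remains to show that they are natural for Kleisli morphisms.

Equation~\eqref{eq:tensor} says that $\xi$ is natural for Kleisli morphisms. Hence so are $F\lambda$ and $F\rho$, by~\eqref{eq:oplax}, and so are $\xi^{(3)}=(\xi\otimes1)\xi$ and $\xi'=(1\otimes\xi)\xi$. Also by~\eqref{eq:oplax}, $\xi^{(3)}F\alpha^{-1}=\alpha^{-1}\xi'$, so this composite is natural too. Therefore
\begin{align*}
\xi^{(3)}\,F\alpha^{-1}\,(e\ot(f\ot g))
&=((e\otimes f)\otimes g)\,\xi^{(3)}\,F\alpha^{-1}\\
&=\xi^{(3)}\,((e\ot f)\ot g)\,F\alpha^{-1},
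\end{align*}
and we may cancel the universal arrow $\xi^{(3)}$.
\end{proof}

\begin{remark}\label{rem:chi}
This is the expected monoidal structure. Regard $f$ and $g$ as maps $A\to TA'$ and $B\to TB'$. Evaluating~\eqref{eq:tensor} at $[h,l]$ gives
\[\ev_{\kappa(h\otimes l)}\,(f\ot g)=\kappa\,(\ev_hf\otimes\ev_lg).\]
So $f\ot g=\chi\,(f\otimes g)$ in $\cC$, where $\chi\colon TA'\otimes TB'\to T(A'\otimes B')$ is the unique map with $\ev_{\kappa(h\otimes l)}\chi=\kappa(\ev_h\otimes\ev_l)$. This $\chi$ is the lax monoidal structure of $\bT$ in~\cite[Theorem 5.2]{shirazi}.
\end{remark}

\section{Characterisation by Day convolution}
We can now prove the characterisation. When $\cC$ is complete, the following statement is~\cite[Theorem 5.23]{shirazi}.

\begin{theorem}\label{thm:main}
Let $K\colon\cD\to\cC$ be a lax monoidal functor from a small category to a locally small one, with pointwise codensity monad $\bT$. Then $\bT$ is exactly pointwise monoidal iff there exist a full monoidal subcategory $\cE\subseteq[\cD,\Set]^{\mathrm{op}}$, an oplax monoidal coreflective subcategory $\cB\subseteq\cE$ with $\cA\subseteq\cB$, and a right adjoint $R_\cB$,
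\[\begin{tikzcd}[column sep=large]
\cC \arrow[r,shift left=2,"F^\cB"] \arrow[r,phantom,"\scriptstyle\perp"]
& \cB \arrow[l,shift left=2,"R_\cB"] \arrow[r,shift left=2,"i"] \arrow[r,phantom,"\scriptstyle\perp"]
& \cE \arrow[l,shift left=2,"L"]
\end{tikzcd}\]
with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The adjunction $F^\cB\dashv R_\cB$ lifts to $\MonCat$.
\item We have $iF^\cB=F^\cE$ as oplax monoidal functors, and $R_\cB L=R_\cE$ as lax monoidal functors.
\end{enumerate}
In this case one may take $\cB=\cA$ and $\cE=\bar\cA$, and $H\colon\cC_\bT\to\cA$ is then a monoidal equivalence.
\end{theorem}

Right adjoints are determined only up to isomorphism, so the second equation in (b) refers to a suitable choice of $R_\cE$.

\begin{proof}
Suppose that $\bT$ is exactly pointwise monoidal. By Lemma~\ref{lem:cones} every $\xi^{(k)}$ is universal, and Proposition~\ref{prop:kleisli} makes $\cC_\bT$ monoidal.

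\smallskip\noindent\emph{The coreflection.}
By rebracketing and deleting units, each $P\in\bar\cA$ is isomorphic to some $\bigotimes FA_i$. We can therefore choose a universal arrow $c_P\colon LP\to P$, taking $c_P=1$ when $P\in\cA$. This defines a coreflection $L\colon\bar\cA\to\cA$. Two universal arrows with the same codomain differ by a unique isomorphism, so $L$ inverts universal arrows. In particular,
\begin{equation}\label{eq:theta}
\xi=c\,\theta,\qquad\xi^{(0)}=c\,\theta_0
\end{equation}
for the isomorphisms $\theta=L\xi\colon F(A\otimes B)\to FA\boxtimes FB$ and $\theta_0=L\xi^{(0)}\colon FI\to LJ$.

\smallskip\noindent\emph{Condition \textup{(i)} of Definition~\ref{def:coref}.}
Applying $L$ to~\eqref{eq:tensor} shows that $\theta$ is natural on $\cC_\bT\times\cC_\bT$. We transport the constraints of $\cC_\bT$ along the equivalence $H$, that is, we define $\bar\alpha,\bar\lambda,\bar\rho$ by
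\[\bar\alpha\,(\theta\boxtimes1)\,\theta=(1\boxtimes\theta)\,\theta\,F\alpha,\qquad
\bar\lambda\,(\theta_0\boxtimes1)\,\theta=F\lambda,\qquad
\bar\rho\,(1\boxtimes\theta_0)\,\theta=F\rho .\]
These are natural for Kleisli morphisms, and so do not depend on how an object of $\cA$ is written as $FA$. Thus $(\cA,\boxtimes,LJ)$ is monoidal and $(H,\theta,\theta_0)$ is a monoidal equivalence. The oplax axioms for $i$ read
\[\alpha\,(c\otimes1)\,c=(1\otimes c)\,c\,\bar\alpha,\qquad
\lambda\,(c\otimes1)\,c=\bar\lambda,\qquad
\rho\,(1\otimes c)\,c=\bar\rho .\]
Precompose them with the isomorphisms $(\theta\boxtimes1)\theta$, $(\theta_0\boxtimes1)\theta$ and $(1\boxtimes\theta_0)\theta$ respectively. By~\eqref{eq:theta} and naturality of $c$, they become~\eqref{eq:oplax}, so they hold.

\smallskip\noindent\emph{Condition \textup{(ii)} of Definition~\ref{def:coref}.}
For $p\colon FA\to P$ and $q\colon FB\to Q$, put $p\cdot q=(p\otimes q)\,\xi_{A,B}$. Write $p\cong p'$ if $vp=p'\,Fu$ for isomorphisms $u$ in $\cC$ and $v$ in $\cP$. The product respects $\cong$ by naturality of $\xi$, and~\eqref{eq:oplax} shows that, up to $\cong$, it is associative with unit $\xi^{(0)}$. Since $\xi^{(k)}$ is a product of $k$ identity maps,
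\[(\xi^{(m)}\otimes\xi^{(n)})\,\xi\;\cong\;\xi^{(m+n)}\qquad(m,n\geq0).\]
Now $L$ inverts $\xi$ and $\xi^{(m+n)}$, so it inverts $\xi^{(m)}\otimes\xi^{(n)}$. Each $c_P$ is some $\xi^{(m)}$ composed with isomorphisms, so $L$ inverts every $c_P\otimes c_Q$.

\smallskip\noindent\emph{Properties \textup{(a)} and \textup{(b)}.}
The functor $F^\cA=HF_\bT$ is a composite of strong monoidal left adjoints, so Proposition~\ref{prop:kelly} gives (a). The first equation of (b) is~\eqref{eq:theta}. Choose $R_\cA L$ as the right adjoint $R_{\bar\cA}$ of $iF^\cA$; this choice restricts to $R_\cA$ because $L$ is the identity on $\cA$. The second equation of (b) is then the mate of the first.

\smallskip\noindent\emph{The converse.}
Suppose that $\cB$ and $\cE$ are given, and let $W$ be the class of morphisms of $\cE$ inverted by $L$. It contains the isomorphisms and the components of $c$, and is closed under composition. It is closed under $\otimes$, as we see by applying $L$ to
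\[(f\otimes g)(c\otimes c)=(c\otimes c)(Lf\otimes Lg)\]
and using (ii). By (a) and Proposition~\ref{prop:kelly}, the oplax structure $(\theta,\theta_0)$ of $F^\cB$ is invertible, and by (b) it satisfies~\eqref{eq:theta}. Hence $W$ contains $\xi$ and $\xi^{(0)}$, and therefore every $\xi^{(k)}$. Since $FZ\in\cB$, the functor $\cE(FZ,-)\cong\cB(FZ,L-)$ inverts every member of $W$. So each $\xi^{(k)}$ is universal, and Lemma~\ref{lem:cones} completes the proof.
\end{proof}

\begin{remark}
Suppose that $\cC$, $\cD$ and $K$ are symmetric monoidal, with symmetries $\sigma$. Then~\eqref{eq:oplax} gains the equation $\xi\,F\sigma=\sigma\,\xi$. Cancelling $\xi$ shows that $F\sigma$ is natural on $\cC_\bT$, and the symmetry axioms are inherited from $\cC$. We transport $F\sigma$ to $\cA$ with the other constraints. Doctrinal adjunction also holds for symmetric monoidal categories~\cite{kelly}, so the same proof gives the symmetric form of the theorem.
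\end{remark}

\begin{example}
\textbf{Radon and Giry monads.}

The Radon monad on compact Hausdorff spaces and the Giry monad on standard Borel spaces are exactly pointwise monoidal, over the categories of stochastic maps between finite sets and between countable sets respectively~\cite[Examples 5.15 and 5.16]{shirazi}. After these categories are replaced by small equivalents, Theorem~\ref{thm:main} applies to both monads. The second is treated separately in~\cite{shirazi}, because its base category is not complete. In each case $\chi$ forms the product measure, so by Remark~\ref{rem:chi} the independent product of two kernels $f$ and $g$ is the unique lift~\eqref{eq:tensor} of their Day convolution.
\end{example}

\end{document}
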